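\documentclass[reqno,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\def\I{\mathrm{i}}
\def\D{{\mathbb D}}
\def\C{{\mathbb C}}
\def\e{\varepsilon}

\begin{document}

\title{Global solutions of the Polubarinova-Galin equation and the asymptotics of their roots and poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gustafsson and Lin proved that for a global polynomial solution $f$ of the Polubarinova-Galin equation the roots of $f'$ tend to infinity in the shape of a regular polygon, and they found the decay of the Taylor coefficients of $f$ when $f'$ is rational. We show that for any bounded initial domain the coefficients are eventually given by convergent series in the inverse conformal radius, and that in the rational case the roots form one regular polygon around each pole. We also describe the roots when $f$ is not locally univalent, and we show that every analytic initial function has a global, simply connected continuation on the Riemann surface of a polynomial. On the way we prove a star-shapedness conjecture of Gustafsson and Lin.
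\end{abstract}

\section{Introduction}

A Hele-Shaw blob which is fed at one point becomes rounder as it grows. This has been made precise for weak solutions in \cite{GS94}, \cite{Sakai98}, \cite{GS04}, for perturbations of a disk in \cite{Vondenhoff}, and for polynomial solutions and their perturbations in \cite{Lin09}, \cite{Lin10}. Finer information, about the conformal map outside the unit disk, was obtained by B.~Gustafsson and Y.-L.~Lin \cite{GL13}. The present paper extends their asymptotic theorems to general initial data.

Let $f(\zeta,t)=\sum_{k\geq1}a_k(t)\zeta^k$, with $a_1>0$, solve the Polubarinova-Galin equation
\begin{equation}\label{pg}
\re\left[\dot f(\zeta,t)\overline{\zeta f'(\zeta,t)}\right]=1\quad(\zeta\in\partial\D).
\end{equation}
Any positive source of infinite total mass is reduced to this case by a change of time. Put $g=f'$, and let $M_1,M_2,\dots$ be the conserved harmonic moments of Richardson \cite{Richardson}. It is proved in \cite{GL13} that a locally univalent solution which exists for all $t\geq0$ is univalent. If moreover $g$ is rational, then its poles are comparable in modulus to $a_1$, and $a_ka_1^k\to\overline{M}_{k-1}$ for $k\geq2$. If $g$ is a polynomial of degree $m$, then its roots, divided by $a_1^{1+2/m}$, converge to the corners of a regular $m$-gon, and they eventually move away from the origin. These results rest on three assumptions: the special form of $g$, local univalence, and global existence. We deal with each of them.

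For the coefficients no special form is needed. Starting from any bounded domain containing the source, the weak solution becomes classical after some time, and $a_ka_1^k$ is then a convergent power series in $a_1^{-2}$. If $M_r$ is the first nonzero moment with $r\geq1$, then
$$
a_ka_1^k=\overline{M}_{k-1}-(k+r)M_r\overline{M}_{k+r-1}\,a_1^{-2r-2}+O(a_1^{-2r-4})\quad(k\geq2).
$$
For the roots, polynomials can be replaced by arbitrary rational functions. A finite pole of $g$ of order $n$ becomes the center of a regular $n$-gon of roots, of radius comparable to $a_1^{1-2/n}$. A pole of order $n$ at infinity gives an $n$-gon of radius comparable to $a_1^{1+2/n}$, and there are no other roots. All roots eventually move outwards and stop colliding. This last statement is false for general entire $g$.

Local univalence can be dropped as well. A global solution of the L\"owner-Kufarev form of (\ref{pg}), for which $g$ has $d-1$ zeros in $\D$, lives on the Riemann surface of a polynomial $p$ of degree exactly $d$. Our description of the roots covers these solutions. It then includes a new group of roots, governed by the zeros of $(zp'(z))'$.

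Finally, global existence can always be arranged. In \cite{GL14} (see also \cite{GL21}) Gustafsson and Lin set out to continue every initial function, analytic in the closed disk, as a simply connected weak solution on a branched Riemann surface. Their construction depends on Conjecture~1.1 of \cite{GL14}, of which we know no earlier proof. We prove the conjecture. We then give a construction of our own, which shows in addition that the surface can be taken to be that of a polynomial. The asymptotic results therefore apply to the continuation.

Several of our tools come from earlier work. The use of moments as local coordinates is classical \cite{VE}, and so is the use of radial derivatives in obstacle problems \cite{Friedman}. The reflection argument in Lemma~\ref{boundary} goes back to Sakai \cite{Sakai91}. The control of the free boundary by the biharmonic Green's function, and the descent in time, are ideas of Hedenmalm and Shimorin \cite{HS}, who treated flows starting from a point; see also \cite{HO}. That a function analytic in a closed disk is a polynomial in a suitable conformal coordinate is known \cite{Richards}. We need a version with a growth condition, which we prove by Moser's homotopy method.

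Section~\ref{sec:prep} fixes notation and recalls weak solutions. The polynomial $p$ is obtained in Section~\ref{sec:valence} (Theorem~\ref{valence}). Section~\ref{sec:expansion} contains the convergent expansions (Theorems~\ref{expansion} and \ref{coefficients}), and Section~\ref{sec:roots} the description of the roots (Theorem~\ref{roots} and Corollary~\ref{polygons}), with examples. The conjecture and the global continuation are proved in Section~\ref{sec:global} (Theorems~\ref{conjecture} and \ref{global}).

\section{Preparatory material}\label{sec:prep}

\subsection{List of notations}

\begin{itemize}
\item $\D_R=\{|\zeta|<R\}$ and $\D=\D_1$.
\item $dm$ is area measure, $\chi_E$ is the indicator of $E$, and $\delta_0$ is the unit mass at the origin.
\item $h^*(\zeta)=\overline{h(1/\bar\zeta)}$. Dots are derivatives in $t$ and primes are derivatives in the complex variable. Also $\partial=\partial/\partial\zeta$.
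\item An analytic function $h$ is \emph{normalized} if $h(0)=0$ and $h'(0)>0$. Riemann maps are always normalized.
\item Outside Section~\ref{sec:global}, $p(z)=z+p_2z^2+\dots+p_dz^d$ is a polynomial of degree $d\geq1$.
\end{itemize}

\subsection{Classical solutions}

A \textbf{classical solution} is a family of normalized functions $f(\cdot,t)$ with the following properties. Locally in $t$ it is a $C^1$ map into the analytic functions on some $\D_R$, $R>1$. The derivative $g=f'$ has no zeros on $\partial\D$. Finally, the L\"owner-Kufarev equation
\begin{equation}\label{lk}
\dot f=\zeta gP
\end{equation}
holds, where $P(\cdot,t)$ is analytic in $\D$, $\re P=|g|^{-2}$ on $\partial\D$, and $\im P(0,t)=0$.

Equation (\ref{lk}) implies (\ref{pg}), and the two are equivalent when $g\neq0$ in $\D$. The number of zeros of $g$ in $\D$ does not depend on $t$. Averaging (\ref{pg}) over the circle shows that
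$$
M_0(t)=\frac1\pi\int_\D|g|^2dm=\sum_{k\geq1}k|a_k|^2
$$
satisfies $\dot M_0=2$.

\subsection{Weak solutions}

A \textbf{weight} is a continuous function $\rho\geq0$ in $\C$ which has finitely many zeros and is bounded away from zero near infinity. Let $D_0$ be a bounded domain containing the origin. By the standard theory of the obstacle problem (see \cite{Friedman}, \cite{GS94}, \cite{GL14}) there is for each $t>0$ a compactly supported $u_t\geq0$, with $u_t+t\log|z|\in C^1(\C)$, such that
\begin{equation}\label{weak}
\Delta u_t=\rho\chi_{D(t)}-\rho\chi_{D_0}-2\pi t\delta_0,\qquad D(t)=\{u_t>0\}.
\end{equation}
We call $D(t)$ the \textbf{weak solution}, and put $D(0)=D_0$.

If $v\geq0$ and $\Delta v\leq\rho-\rho\chi_{D_0}-2\pi t\delta_0$, then $u_t-v$ is subharmonic in $D(t)$, and so $u_t\leq v$. Hence $u_t$ is unique and increases with $t$. Comparison with a radial $v$ gives
\begin{equation}\label{barrier}
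D(t)\subset\D_{R_2}\quad\text{if }D_0\subset\D_{R_1},\ \ \rho\geq c\text{ in }\D_{R_2}\setminus\D_{R_1},\ \ 2t\leq c(R_2^2-R_1^2).
\end{equation}
By the maximum principle $D(t)$ is connected and contains $D_0$. The gradient of $u_t$ vanishes off $D(t)$. The moments
$$
M_k=\frac1\pi\int_{D(t)}z^k\rho\,dm
$$
are constant for $k\geq1$, while $M_0(t)=M_0(0)+2t$. Since $u_t+t\log|z|$ is the logarithmic potential of $\rho\chi_{D(t)\setminus D_0}$, it depends continuously on $t$ in $C^1_{\rm loc}(\C)$. We write
$$
W(z)=\sum_{k\geq1}M_kz^{-k-1}.
$$

We mostly take $\rho=|p'|^2$, which describes the flow on the Riemann surface of $p$. The planar flow is the case $p(z)=z$. When $D(t)$ is simply connected we denote its Riemann map by $\tilde f(\cdot,t)$ and the inverse of this by $\varphi(\cdot,t)$, and we put $f=p\circ\tilde f$.

For any $C^1$ family of maps $\tilde f$, univalent near $\overline\D$, and any continuous $h$,
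\begin{equation}\label{transport}
\frac{d}{dt}\int_{\tilde f(\D,t)}h\rho\,dm=\int_0^{2\pi}h(\tilde f)\re\left[\dot f\,\overline{\zeta g}\right]d\theta\quad(\zeta=e^{\I\theta}).
\end{equation}
Let $G_t=-\log|\varphi(\cdot,t)|$ in $\tilde f(\D,t)$, and $G_t=0$ elsewhere. If $f$ satisfies (\ref{pg}), then (\ref{transport}) says that
\begin{equation}\label{green}
\frac{d}{dt}\big(\rho\chi_{\tilde f(\D,t)}\big)-2\pi\delta_0=\Delta G_t .
\end{equation}
Thus $\tilde f(\D,t)$ is the weak solution starting from $\tilde f(\D,0)$, with $u_t=\int_0^tG_s\,ds$.

\section{Global solutions have finite valence}\label{sec:valence}

For $d=1$ the following is the univalence theorem of \cite[Section~4]{GL13}.

\begin{theorem}\label{valence}
Let $f$ be a classical solution for $0\leq t<\infty$, and let $g$ have $d-1$ zeros in $\D$. Then $f=p\circ\tilde f$, where $p$ is a polynomial of degree $d$ independent of $t$, and $\tilde f(\cdot,t)$ is univalent near $\overline\D$. The domains $\tilde f(\D,t)$ form a weak solution for the weight $|p'|^2$.
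\end{theorem}

\begin{proof}
Let $I(r)$ be the mean of $\log|g|$ over $|\zeta|=r$. Jensen's formula gives $I(r)\geq I(1)+(d-1)\log r$. By convexity of the exponential,
$$
M_0\geq\int_0^1e^{2I(r)}2r\,dr\geq\frac{e^{2I(1)}}{d},\qquad
\frac{\dot a_1}{a_1}=P(0,t)\geq e^{-2I(1)}\geq\frac{\dot M_0}{2dM_0}.
$$
Hence $M_0\leq Ca_1^{2d}$, and in particular $a_1\to\infty$.

Let $\psi_{s,t}(\zeta)$ be the value at time $t$ of the solution of $\dot w=-wP(w,t)$, $w(s)=\zeta$. By (\ref{lk}), $f(\psi_{s,t}(\zeta),t)=f(\zeta,s)$. With $\log a_1$ as time, L\"owner theory \cite[Theorem~6.3]{Pommerenke} shows that
$$
\tilde f(\zeta,s)=\lim_{t\to\infty}a_1(t)\psi_{s,t}(\zeta)
$$
exists and is univalent in $\D$, with $\tilde f'(0,s)=a_1(s)$ and $\tilde f(\psi_{s,t}(\zeta),t)=\tilde f(\zeta,s)$. For small $t-s>0$ the map $\psi_{s,t}$ is univalent near $\overline\D$ and sends $\overline\D$ into $\D$. So $\tilde f$ is a $C^1$ family of maps univalent near $\overline\D$.

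The functions $f(\cdot,t)\circ\tilde f(\cdot,t)^{-1}$ extend one another. By Koebe's theorem $\tilde f(\D,t)\supset\D_{a_1/4}$, so they define an entire function $p=z+p_2z^2+\dots$, and
$$
\sum_kk|p_k|^2(a_1/4)^{2k}\leq M_0\leq Ca_1^{2d}.
$$
Thus $p$ is a polynomial of degree at most $d$. Since $p'$ has $d-1$ zeros in $\tilde f(\D,0)$, the degree is $d$. The last assertion follows from (\ref{green}).
\end{proof}

\section{Expansions for large time}\label{sec:expansion}

In this section and the next, $\rho=|p'|^2$ and $D_0$ is any bounded domain containing the origin. By Theorem~\ref{valence} this includes all global classical solutions.

\begin{theorem}\label{expansion}
For large $t$ the domain $D(t)$ is simply connected and $f=p\circ\tilde f$ is a classical solution. With $\e=1/a_1(t)$ we have
\begin{equation}\label{Fmu}
\e\tilde f(\zeta,t)=F(\zeta,\e),\qquad \e^{2d}M_0(t)=\mu(\e).
\end{equation}
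Here $F$ and $\mu$ are analytic for $|\zeta|<2$, $|\e|<\e_0$, and
$$
F(\zeta,0)=\zeta,\qquad F(-\zeta,-\e)=-F(\zeta,\e),\qquad\mu(0)=d|p_d|^2.
$$
Moreover, near $\partial D(t)$,
\begin{equation}\label{schwarz}
p'(z)f^*(\varphi(z,t),t)=W(z)+M_0(t)\Big(\frac1z+E(z,\e)\Big),\qquad E=\e^2e(\e z,\e),
\end{equation}
where $e(y,\e)$ is analytic and bounded for $|y|<5/4$, $|\e|<\e_0$.
\end{theorem}

\begin{proof}
We first construct a classical solution with the right moments, and then identify it with the weak solution.

Let $\mathcal A$ be the Banach algebra of Laurent series $\sum c_k\zeta^k$ with norm $\sum2^{|k|}|c_k|$. Let $\mathcal A_+$ and $\mathcal A_-$ be the subspaces with $k\geq2$ and $k\leq-2$, respectively. Put $p_\e(w)=\e^dp(w/\e)$, a polynomial in $w$ and $\e$. For small $\eta\in\mathcal A_+$ and small real $\e$, set $F=\zeta+\eta$ and
$$
\Phi(\eta,\e)=(p_\e\circ F)^*\cdot(p_\e'\circ F)-\sum_{k\geq1}M_k\e^{2d+k}F^{-k-1}.
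$$
The moments grow at most exponentially, so $\Phi$ is a real analytic map into $\mathcal A$. We have $\Phi(0,0)=d|p_d|^2\zeta^{-1}$, and the derivative in $\eta$ at $(0,0)$ is
$$
\eta\mapsto d|p_d|^2\big(d\eta^*+(d-1)\zeta^{-2}\eta\big).
$$
Its component in $\mathcal A_-$ is $d^2|p_d|^2\eta^*$, which is a real linear isomorphism $\mathcal A_+\to\mathcal A_-$. By the analytic implicit function theorem, the component of $\Phi$ in $\mathcal A_-$ vanishes for a unique small $\eta=\eta(\e)$. This is a convergent power series in $\e$, with $\eta(0)=0$. Replacing $(F(\zeta),\e)$ by $(-F(-\zeta),-\e)$ changes $\Phi(\zeta)$ to $-\Phi(-\zeta)$, so uniqueness gives the symmetry of $F$.

For small $\e$, $F$ is univalent in $\D_{3/2}$ and its image contains $\overline\D_{5/4}$. Since $\Phi$ has at most a simple pole at $\zeta=0$, we can write
$$
\Phi=\mu(\e)/F+\e\Phi_1(\zeta,\e),
$$
with $\mu$ and $\Phi_1$ analytic and $\mu(0)=d|p_d|^2$. For $\e>0$ put $\tilde f=F/\e$, $f=p\circ\tilde f$ and $\tilde D=\tilde f(\D)$. Then $f^*\cdot p'(\tilde f)-W(\tilde f)=\e^{1-2d}\Phi$. This is (\ref{schwarz}), with $\e^{-2d}\mu(\e)$ in place of $M_0(t)$ and with $e(y,\e)=\Phi_1(F^{-1}(y,\e),\e)/\mu(\e)$.

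On $\partial\tilde D$ the left member of (\ref{schwarz}) equals $\bar pp'$. By Stokes' theorem,
$$
\frac1\pi\int_{\tilde D}z^k\rho\,dm=\frac1{2\pi\I}\int_{\partial\tilde D}z^k\bar pp'\,dz=
\begin{cases}\e^{-2d}\mu(\e),&k=0,\\ M_k,&k\geq1.\end{cases}
$$
In particular $\mu$ is real. For $t\geq T$, say, the equation $\e^{-2d}\mu(\e)=M_0(t)$ determines $\e$ as a decreasing analytic function of $t$. We take $T$ so large that $\tilde D(t)$ contains $\overline{D_0}$ and the zeros of $p'$.

By (\ref{transport}), the function $\re[\dot f\,\overline{\zeta g}]-1$ is orthogonal on $\partial\D$ to all polynomials in $\tilde f$. By Runge's theorem it is orthogonal to all $\zeta^k$, $k\geq0$. Being real, it vanishes. Since $\dot f/(\zeta g)=\dot{\tilde f}/(\zeta\tilde f')$ is analytic in $\D$ and real at the origin, $f$ is a classical solution.

Let $\tilde u_t$ be the convolution of $\frac1{2\pi}\log|z|$ with $\rho\chi_{\tilde D(t)}-\rho\chi_{D_0}-2\pi t\delta_0$. All moments of this measure are zero. Hence $\tilde u_t$ vanishes near infinity, and therefore off $\tilde D(t)$. By (\ref{green}),
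$$
\tilde u_t=\tilde u_T+\int_T^tG_s\,ds.
$$
The function $\tilde u_T$ is bounded below and vanishes off $\tilde D(T)$, and $G_s\to\infty$ uniformly on $\tilde D(T)$. So $\tilde u_t>0$ throughout $\tilde D(t)$ when $t$ is large. By uniqueness in (\ref{weak}), $\tilde D(t)=D(t)$ for such $t$.
\end{proof}

We shall use the rescaled inverse map
$$
\Theta(z,\e)=\e^{-1}F^{-1}(\e z,\e)=a_1\varphi(z,t).
$$
It is analytic for $|\e z|<5/4$ and even in $\e$. Since $F^{-1}(y,\e)=y+O(\e y^2)$, we have
\begin{equation}\label{Theta}
\Theta(z,\e)=z+O(\e^2z^2)\qquad(|\e z|\leq6/5).
\end{equation}

\begin{theorem}\label{coefficients}
Let $p(z)=z$, let $M_r$ be the first nonzero moment with $r\geq1$, and put $R_0=\limsup|M_k|^{1/k}$. Fix $R>R_0$. For all large $t$ and all $k\geq2$, $a_ka_1^k$ is the sum of a convergent power series in $a_1^{-2}$ with constant coefficients, and
\begin{equation}\label{ak}
a_ka_1^k=\overline{M}_{k-1}-(k+r)M_r\overline{M}_{k+r-1}\,a_1^{-2r-2}+O(R^ka_1^{-2r-4})
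\end{equation}
uniformly in $k$. The radius of convergence of $f(\cdot,t)$ and its radius of univalence, divided by $a_1$, both tend to $1/R_0\in(0,\infty]$.
\end{theorem}

If there is no such $r$, then $F=\zeta$ and $D(t)$ is a disk for large $t$.

\begin{proof}
Put $b_k=a_ka_1^k$. We insert (\ref{schwarz}) into $\bar a_k=\frac1{2\pi\I}\int_{\partial\D}f^*\zeta^{k-1}d\zeta$. For $k\geq2$ only $W$ contributes, so for $R_0<R_1<R$,
\begin{equation}\label{bk}
\bar b_k=\frac1{2\pi\I}\int_{|z|=R_1}W\,\Theta^{k-1}\Theta'\,dz.
\end{equation}
By (\ref{Theta}), the right member is an even analytic function of $\e$ in a disk independent of $k$. It is bounded there by $CR^k$, and equals $M_{k-1}$ at $\e=0$.

The inverse of $\Theta$ is $w\mapsto w+\sum_{k\geq2}b_k\e^{2k}w^k$. With $b=\sum_{2\leq k\leq r}|b_k|$ we therefore have $\Theta=z+O(\e^4b+\e^{2r+2})$ on bounded sets. As $M_1=\dots=M_{r-1}=0$, (\ref{bk}) gives $b=O(\e^4b+\e^{2r+2})$, and so $b=O(\e^{2r+2})$. It follows that
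\begin{equation}\label{Theta2}
\Theta=z-\overline{M}_r\e^{2r+2}z^{r+1}+O(\e^{2r+4}).
\end{equation}
Inserting this into (\ref{bk}) gives (\ref{ak}) for each $k$. Cauchy's estimates in $\e$ make the remainder uniform.

If $R'>R$, the bound on $b_k$ gives $g=a_1+O(\e)$ for $|\zeta|\leq a_1/R'$. So $\re g>0$, and $f$ is univalent in that disk. Suppose next that $0<R'<R''<R_0$ and that $f(\cdot,t)$ is analytic for $|\zeta|<a_1/R'$, where $t$ is large. By (\ref{Theta}), $f^*\circ\varphi$ is then analytic in the part of $D(t)$ where $|z|>R''$. By (\ref{schwarz}), $W$ extends to $|z|>R''$, which contradicts the definition of $R_0$.
\end{proof}

\section{Asymptotics of roots and poles}\label{sec:roots}

\subsection{The general rational case}

The roots are governed by two functions which do not depend on time,
$$
K(z)=z^2(Wp''-W'p'),\qquad L(z)=(zp'(z))'.
$$
Note that $L$ has degree $d-1$ and that $L(0)=1$. Dividing (\ref{schwarz}) by $p'$, differentiating, and using $g^*=-\zeta^2(f^*)'$, we get
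\begin{equation}\label{key}
g^*(\varphi(z))=\frac{\varphi(z)^2}{z^2\varphi'(z)p'(z)^2}\big(K(z)+M_0N(z,\e)\big),
\end{equation}
where $N=L+z^2(Ep''-E'p')$. The first factor has no zeros in $D(t)$.

\begin{lemma}\label{rational}
Suppose that for some $t_0\geq0$ the domain $D(t_0)$ has a Riemann map which is univalent near $\overline\D$, and that $g(\cdot,t_0)$ is rational. Then $K$ is rational. If $K$ is rational, then so is $g(\cdot,t)$ for all large $t$.
\end{lemma}

\begin{proof}
At time $t_0$ the function $p'\cdot(f^*\circ\varphi)$ is analytic near $\partial D(t_0)$. Split it into a part analytic inside and a part analytic outside, vanishing at infinity. By Stokes' theorem the latter is $W+M_0/z$. So (\ref{schwarz}) and (\ref{key}) hold at time $t_0$, with some $E$ analytic in $D(t_0)$. They continue $K$ meromorphically to the whole sphere. Conversely, if $K$ is rational, (\ref{key}) continues $g^*$ meromorphically to $\D$.
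\end{proof}

\begin{theorem}\label{roots}
Assume that $K$ is rational. Then the following holds as $t\to\infty$.
\begin{itemize}
\item[(i)] The roots of $g$ in $\D$ are $c/a_1+O(a_1^{-3})$, where $c$ runs through the zeros of $p'$.

\item[(ii)] Every other root $\omega$ is given by a convergent Puiseux series in $1/a_1$, and $a_1/\bar\omega$ tends to a zero of $L$ or to a pole of $K$. The derivative $d\log|\omega|/d\log a_1$ has a limit which is at least $1$. After some time these roots all move away from the origin, and no further collisions occur.

\item[(iii)] Let $c$ be a pole of $K$, with leading term $\kappa(z-c)^{-n}$, and assume that $L(c)\neq0$. Then exactly $n$ roots satisfy $a_1/\bar\omega\to c$, and they are simple. As $\beta$ runs through the solutions of $\beta^n=-\kappa/(d|p_d|^2L(c))$, they are given by
\begin{align*}
\omega&=\zeta_c-\bar\beta\,\bar c^{-2}\,a_1^{1-2d/n}(1+o(1))&&\text{if }c\neq0,\\
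\omega&=\bar\beta^{-1}a_1^{1+2d/n}(1+o(1))&&\text{if }c=0.
\end{align*}
Here $\zeta_c=1/\overline{\varphi(c,t)}$ is a pole of $g$.

\item[(iv)] Let $c$ be a zero of $L$ of order $n$, which is neither a pole of $K$ nor a zero of $p'$. Then exactly $n$ roots, counted with multiplicity, satisfy $a_1/\bar\omega\to c$.
\end{itemize}
\end{theorem}

\begin{proof}
The roots in $\D$ are the points $\varphi(c,t)$ with $p'(c)=0$, so (i) follows from (\ref{Theta}). By (\ref{key}) the other roots are the points
\begin{equation}\label{omega}
\omega=a_1/\overline{\Theta(z,\e)},
\end{equation}
where $z\in D(t)$ is a zero of $N+K/M_0$ which is not cancelled by $p'^2$.

In $D(t)$ we have $|z|=O(1/\e)$, $E=O(\e^2)$ and $E'=O(\e^3)$. Hence
$$
N-L=O\big(\e(1+|z|)^{d-1}\big).
$$
Also $K=O(|z|^{d-2})$ at infinity. So the zeros $z$ stay bounded. Since $N+K/M_0\to L$ locally uniformly off the poles of $K$, they accumulate only at zeros of $L$ and at poles of $K$. Hurwitz's theorem gives (iv).

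Let $c$ be one of these finitely many points, and let $n\geq0$ be the order of the pole of $K$ at $c$. By (\ref{Fmu}), the function
$$
H(z,\e)=(z-c)^n\big(N(z,\e)+\e^{2d}K(z)/\mu(\e)\big)
$$
is analytic near $(c,0)$, and $H(z,0)=(z-c)^nL(z)$. By the theorems of Weierstrass and Puiseux, its zeros near $c$ are convergent series $z(\e)$ in a fractional power of $\e$. Two such series either coincide or differ for all small $\e>0$, and the same is true of one series and a constant. For each root we thus have a convergent series
$$
1/\bar\omega=\e\,\Theta(z(\e),\e)=A\e^\alpha+\dots,\qquad A\neq0,\quad\alpha\geq1.
$$
Termwise differentiation gives $d\log|\omega|/d\log a_1\to\alpha$. This proves (ii).

If $L(c)\neq0$, then $H$ has exactly $n$ zeros near $c$. Moreover,
$$
\e^{-2d}H(c+\e^{2d/n}x,\e)\to L(c)x^n+\kappa/\mu(0)
$$
locally uniformly in $x$. So these zeros are simple, and equal to $c+\e^{2d/n}(\beta+o(1))$. We insert this into (\ref{omega}). For $c=0$ we use $\Theta(z)=z(1+o(1))$. For $c\neq0$ we use $1/\Theta(z)-1/\Theta(c)=-(z-c)c^{-2}(1+o(1))$. This gives (iii).
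\end{proof}

\subsection{The locally univalent case, and examples}

When $p(z)=z$ we have $L=1$ and $K=\sum_{k\geq1}(k+1)M_kz^{-k}$. Then (iii) accounts for all the roots. By (\ref{key}), the poles of $g$, including infinity, correspond to the poles of $K$ and have the same orders. Together with (\ref{Theta2}) this gives the following.

\begin{corollary}\label{polygons}
Let $f$ be a global locally univalent solution with $g$ rational or, more generally, a planar weak solution with $K$ rational. Let $z_1,\dots,z_\ell$ be the nonzero poles of $K$, of orders $n_1,\dots,n_\ell$, and let $n_0\geq0$ be the order of the pole at $0$. For large $t$ the finite poles of $g$ are
$$
\zeta_j=a_1/\bar z_j+M_1a_1^{-3}+O(a_1^{-5})\qquad(1\leq j\leq\ell).
$$
All roots of $g$ are then simple and move away from the origin. Asymptotically they form a regular $n_j$-gon around each $\zeta_j$, of radius ${\rm const}\cdot a_1^{1-2/n_j}$, and, if $n_0>0$, a regular $n_0$-gon around the origin, of radius ${\rm const}\cdot a_1^{1+2/n_0}$.
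\end{corollary}

Thus a simple pole draws its root towards itself, a double pole keeps two roots at an asymptotically constant distance, and the polygons around higher poles grow. The polygon theorem of \cite[Section~5]{GL13} is the case $\ell=0$, $n_0=m$, $\kappa=(m+1)M_m$.

\begin{example}
Let $D_0$ be the disk $|z-1|<2$, as in \cite[Section~3]{GL13}. Then $M_k=4$ and $K=4z^2(z-1)^{-2}-4$. The pole of $g$ is $\zeta_1=a_1+4a_1^{-3}+O(a_1^{-5})$, and the roots are $\zeta_1\pm2\I+o(1)$.
\end{example}

\begin{example}
The family $f=\zeta(s^3\zeta-2s^2+1)/(\zeta-s)$, $s>1$, from \cite{GL14} is a classical solution if $dt=(4s^3-s)\,ds$. Here $a_1=2s-1/s$, $p=z-z^2/4$ and $L=1-z$. The roots of $g$ are $1/s$ and $2s-1/s$. They illustrate (i) with $c=2$ and (iv) with $c=1$.
\end{example}

\begin{example}\label{entire}
Without rationality the last sentence of (ii) fails. The construction of a classical solution for $t\geq T$ in Theorem~\ref{expansion} used only an exponential bound on the $M_k$. We apply it with $p(z)=z$ and $K=z^{-1}\sin(1/z)$. By uniqueness $F$ has real coefficients, and by (\ref{key}) $g$ is entire. For $x\geq1$, the point $\omega=a_1/\Theta(1/x,\e)$ is a root exactly when
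$$
x\sin x+M_0N(1/x,\e)=0.
$$
Here $M_0N=M_0+O(\e)$ and $\partial_t(M_0N)=2+o(1)$, uniformly in $x\geq1$. Take $T$ and then $j$ large. Over $(2j-1)\pi<x<2j\pi$, the solutions with $t\geq T$ form the graph of a nonconstant analytic function $t=\tau_j(x)$, which has an interior maximum $t_j$, and $t_j\to\infty$. Two roots collide at time $t_j$. On the branch to the right of the maximum, $\dot x\to-\infty$ as $t\uparrow t_j$, and so $\dot\omega\to-\infty$. Thus collisions, and motion towards the origin, occur at arbitrarily late times.
\end{example}

\section{Every initial function has a global continuation}\label{sec:global}

In this section $p$ need not satisfy $p'(0)=1$, and at first it need not be a polynomial.

\subsection{Two lemmas}

\begin{lemma}\label{boundary}
Let $D$ be a bounded simply connected domain containing $\overline{D_0}$ and $D(t)$, with $m(D\setminus D(t))=0$. Assume that $\rho=|p'|^2$ near $\overline D$, where $p$ is analytic. Let $\tilde f$ be the Riemann map of $D$, and put $f=p\circ\tilde f$, $g=f'$ and $U_s=u_s\circ\tilde f$ for $0<s\leq t$. Then $f$ is analytic near $\overline\D$. Each $U_s$, extended by zero, is $C^1$ across $\partial\D$ and satisfies
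\begin{equation}\label{transplant}
\Delta U_s=|g|^2\chi_{\{U_s>0\}}-|g|^2\chi_{\tilde f^{-1}(D_0)}-2\pi s\delta_0\quad\text{in }\C.
\end{equation}
The function $U_t$ is real analytic up to $\partial\D$, and $\partial_r^2U_t=|g|^2$ there.
\end{lemma}

\begin{proof}
Let $z\in D$ be close to $\partial D$, and put $\delta=\dist(z,\partial D)$. No zero of $p'$ is closer to $z$ than $\delta$. Factoring out these zeros, we see that $\rho\leq C\rho(z)$ within distance $5\delta$ of $z$. Now $u_s\geq0$, $|\Delta u_s|\leq\rho$, and $u_s=0$ on $\partial D$. Harnack's inequality and the gradient estimate for Poisson's equation therefore give
\begin{equation}\label{growth}
u_s(z)\leq C\delta^2\rho(z),\qquad|\nabla u_s(z)|\leq C\delta\rho(z).
\end{equation}
By Koebe's theorem, $\delta$ is comparable to $(1-|\zeta|)|\tilde f'(\zeta)|$ when $z=\tilde f(\zeta)$. Hence
\begin{equation}\label{growth2}
U_s\leq C(1-|\zeta|)^2|g|^2,\qquad|\nabla U_s|\leq C(1-|\zeta|)|g|^2,
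\end{equation}
and $(1-|\zeta|)|g|\to0$ as $|\zeta|\to1$.

In some annulus $r<|\zeta|<1$ we have $g\neq0$ and $\Delta U_t=|g|^2$. So $S=\bar f-4\partial U_t/g$ is analytic there, and $S-\bar f\to0$ as $|\zeta|\to1$. Thus $\im(S+f)$ and $\re(S-f)$ tend to zero. By the reflection principle, $S$ and $f$ extend analytically across $\partial\D$. In particular $g$ is bounded, and (\ref{growth2}) shows that the extension of $U_s$ is $C^1$ and satisfies (\ref{transplant}). The last assertion follows from $4\partial U_t=(\bar f-S)g$ and from the vanishing of $U_t$ and $\nabla U_t$ on $\partial\D$.
\end{proof}

\begin{lemma}\label{star}
Let $u\geq0$ have compact support and be $C^1$ outside the origin. Assume that $D=\{u>0\}$ contains $\overline\D_{r_0}$, and put $A=D\setminus\overline\D_{r_0}$. Suppose that, for some constant $c$,
$$
(r\partial_r+2+c)\Delta u\geq0\ \text{ in }A,\qquad v:=r\partial_ru+cu<0\ \text{ on }\partial\D_{r_0},
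$$
the first inequality in the sense of distributions. Then $D$ is star-shaped with respect to the origin, and $v$ is negative and subharmonic in $A$.
\end{lemma}

\begin{proof}
We have $\Delta v=(r\partial_r+2+c)\Delta u\geq0$ in $A$, and $v=0$ off $D$. So $v\leq0$ for $r\geq r_0$. This means that $r^cu$ is nonincreasing along rays, and hence $D$ is star-shaped. Then $A$ is connected, and the strong maximum principle gives $v<0$.
\end{proof}

\subsection{The flow for small time}

The star-shapedness in the next theorem is Conjecture~1.1 of \cite{GL14}. The domain called $D(t)$ there is our $D(t/2\pi)$, and the case left open is that $f_0'$ has zeros on $\partial\D$.

\begin{theorem}\label{conjecture}
Let $f_0$ be nonconstant and analytic near $\overline\D$. Let $\rho=|f_0'|^2$ near $\overline\D$, and $D_0=\D$. For all small $t>0$ the domain $D(t)$ contains $\overline\D$ and is star-shaped with respect to the origin. The function $f=f_0\circ\tilde f$ is analytic near $\overline\D$, and $f'\neq0$ on $\partial\D$.
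\end{theorem}

\begin{proof}
Choose $R>1$ such that $f_0'$ is analytic and nonzero for $1<|z|\leq R$, and $\rho=|f_0'|^2$ on $\overline\D_R$. If $|\omega|=1<|z|$, then $\re\frac{z}{z-\omega}>\frac12$. So the zeros of $f_0'$ on $\partial\D$ contribute positively to $r\partial_r\log\rho=2\re(zf_0''/f_0')$. Hence there is $c\geq0$ with $r\partial_r\rho\geq-c\rho$ for $1<|z|<R$. The jump of $\rho\chi_{\{|z|>1\}}$ at the unit circle is upwards, and therefore
\begin{equation}\label{monotone}
(r\partial_r+2+c)\big(\rho\chi_{\{|z|>1\}}\big)\geq0\quad\text{for }0<|z|<R.
\end{equation}

By (\ref{barrier}), $D(t)\subset\D_{R(t)}$ with $R(t)\downarrow1$ as $t\to0$. The function $h_t=u_t+t\log|z|$ is subharmonic in $\C$ and harmonic in $\D$. By the maximum principle,
$$
0\leq h_t\leq t\log R(t)\quad\text{in }\D.
$$
The lower bound shows that $u_t>0$ on $\partial\D$, because $\nabla u_t=0$ wherever $u_t=0$. The two bounds together show that $h_t/t\to0$, with its derivatives, locally uniformly in $\D$.

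Fix $r_0<1$ with $c\log(1/r_0)<1$. On $\partial\D_{r_0}$,
$$
t^{-1}(r\partial_ru_t+cu_t)\to-1+c\log(1/r_0)<0.
$$
Since $\Delta u_t=\rho\chi_{\{|z|>1\}}$ in $D(t)\setminus\{0\}$, Lemma~\ref{star} applies for small $t$, by (\ref{monotone}). So $D(t)$ is star-shaped, and by Lemma~\ref{boundary} $f$ is analytic near $\overline\D$.

Near $\partial\D$ the function $-v\circ\tilde f$, with $v$ as in Lemma~\ref{star}, is positive and superharmonic. It is therefore at least $c_1(1-|\zeta|)$ for some $c_1>0$. By (\ref{growth}) and Koebe's theorem it is at most $C(1-|\zeta|)|\tilde f'(\zeta)|$. So $|\tilde f'|$ is bounded below near $\partial\D$. As $f_0'\neq0$ on $\partial D(t)$, we get $f'\neq0$ on $\partial\D$.
\end{proof}

\subsection{The flow for all time}

\begin{theorem}\label{global}
Let $f_0$ be normalized and analytic near $\overline\D$. Then $f_0=p\circ\tilde f_0$, where $p$ is a polynomial and $\tilde f_0$ is normalized and univalent near $\overline\D$, in such a way that the following holds. The weak solution with weight $|p'|^2$ and $D_0=\tilde f_0(\D)$ is simply connected for all $t\geq0$. For every $t>0$, $f(\cdot,t)$ is analytic near $\overline\D$ and $g\neq0$ on $\partial\D$. For large $t$, $f$ is a classical solution.
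\end{theorem}

After a dilation we have $p'(0)=1$. So Theorem~\ref{expansion} applies to this solution. If $f_0'$ is rational, so does Theorem~\ref{roots}, by Lemma~\ref{rational}.

\begin{proof}
\emph{Step 1: a short initial interval.} Fix a small $t_1>0$ as in Theorem~\ref{conjecture}. Let $\phi$ be the Riemann map of the domain obtained there at time $t_1$. Put
$$
f_1=f_0\circ\phi,\qquad g_1=f_1',\qquad B=\phi^{-1}(\D).
$$
Then $\overline B\subset\D_{r_0}$ for some $r_0<1$. For $s\leq t_1$ let $V_s$ be the potential at time $s$, composed with $\phi$. Since $g_1\neq0$ on $\partial\D$, Lemma~\ref{boundary} gives $V_{t_1}\geq c_0(1-|\zeta|^2)^2$ in $\D$, for some $c_0>0$.

We shall choose a polynomial $p$ and a map $\sigma$, univalent near $\overline\D$, with
\begin{equation}\label{factor}
f_1=p\circ\sigma,\qquad\sigma(0)=0,\qquad\sigma'(0)=1.
\end{equation}
We then take $\tilde f_0=\sigma\circ\phi^{-1}$, so that $D_0=\sigma(B)$. By (\ref{transplant}) and uniqueness, the weak solution for the weight $|p'|^2$ has $u_s=V_s\circ\sigma^{-1}$ for $s\leq t_1$. So the assertions hold for $t\leq t_1$, and $D(t_1)=\sigma(\D)$.

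\emph{Step 2: an a priori estimate.} Assume (\ref{factor}). Let $t\geq t_1$, and let $D$, $\tilde f$, $f$ and $U=U_t$ be as in Lemma~\ref{boundary}. We claim that there are $T$ and $\eta>0$, independent of $p$ and $\sigma$, such that
\begin{equation}\label{claim}
\inf_{\xi\in\D}\frac{U(\xi)}{(1-|\xi|^2)^2}>0\qquad\text{if }t\geq T\text{ or }\tilde f'(0)\leq1+\eta.
\end{equation}

The map $\psi=\tilde f^{-1}\circ\sigma$ sends $\D$ into $\D$, and $f\circ\psi=f_1$. By Schwarz's lemma, $\psi(B)\subset\D_{r_0}$. We use the biharmonic Green's function
$$
\Gamma(\xi,\zeta)=\frac1{16\pi}\left(|\xi-\zeta|^2\log\left|\frac{\xi-\zeta}{1-\bar\xi\zeta}\right|^2+(1-|\xi|^2)(1-|\zeta|^2)\right).
$$
It vanishes with its gradient for $\zeta\in\partial\D$, and $\Delta_\zeta\Gamma-\frac1{2\pi}\log|\zeta-\xi|$ is harmonic for $\zeta$ near $\overline\D$. Hence $U(\xi)=\int\Delta_\zeta\Gamma\,\Delta U$. Also $\int_\D|g|^2\Delta_\zeta\Gamma\,dm=4\int_\D\Gamma|g'|^2dm$. With $\gamma=\Gamma/(1-|\xi|^2)^2$ and $\lambda=-\Delta_\zeta\gamma$, (\ref{transplant}) thus gives
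\begin{equation}\label{representation}
\frac{U(\xi)}{(1-|\xi|^2)^2}=4\int_\D\gamma(\xi,\zeta)|g'|^2dm+\int_B\lambda(\xi,\psi(\zeta))|g_1|^2dm+2\pi t\lambda(\xi,0).
\end{equation}

Put $x=(1-|\xi|^2)(1-|\zeta|^2)/|1-\bar\xi\zeta|^2$. Then $0\leq x\leq1$, with $x=1$ only for $\xi=\zeta$, and
$$
\gamma=\frac{(1-|\zeta|^2)^2}{16\pi|1-\bar\xi\zeta|^2}\sum_{n\geq2}\frac{x^{n-2}}{n(n-1)}.
$$
So $0\leq\gamma\leq1/(4\pi)$. Fix $r_1\in(r_0,1)$. The same formula shows that $\lambda$ is continuous on the compact set $r_1\leq|\xi|\leq1$, $|\zeta|\leq r_0$. For $|\xi|\leq r_1$, $|\zeta|\leq r_0$ it is bounded below, since its logarithmic singularity is positive. A direct computation gives
$$
2\pi\lambda(\xi,0)=\frac{-\log|\xi|^2-(1-|\xi|^2)}{2(1-|\xi|^2)^2}\geq\frac14 .
$$
Hence (\ref{representation}) is at least $t/4-C_0$, where $C_0$ depends only on $f_1$, $B$ and $r_0$, $r_1$. We take $T=4C_0+1$.

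Suppose next that $\tilde f'(0)\leq1+\eta$, that is, $\psi'(0)\geq1/(1+\eta)$. As $\eta\to0$, $\psi$ tends to the identity and $f=f_1\circ\psi^{-1}$ tends to $f_1$ on compact subsets of $\D$, uniformly in all choices. Choose $r_2<1$ with
$$
\frac1\pi\int_{\D\setminus\D_{r_2}}|g_1'|^2dm<\frac{c_0}2.
$$
Restrict the first integral in (\ref{representation}) to $\D_{r_2}$, and compare with the same formula at time $t_1$, where $\psi$ is the identity and $U=V_{t_1}$. For $r_1\leq|\xi|<1$ we find that (\ref{representation}) is at least $c_0/2-o(1)$ as $\eta\to0$. For small $\eta$ we also have $\overline\D_{r_1}\subset\psi(\D)$, and there $U\geq V_{t_1}\circ\psi^{-1}>0$. This proves (\ref{claim}).

\emph{Step 3: the choice of $p$.} Take $1<R_1<R_2<R_3=1+\eta/2$ such that $f_1$ is analytic near $\overline\D_{R_1}$ and $g_1\neq0$ for $1\leq|z|\leq R_1$. Let $\Pi$ be the monic polynomial whose zeros are those of $zg_1$ in $\D$, with multiplicities. Write $f_1=A+\Pi^2H$, where $A$ is a polynomial and $H$ is analytic near $\overline\D_{R_1}$. With $H_1$ a Taylor polynomial of $H$, put
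$$
p=A+\Pi^2\big(H_1+(z/R_2)^n\big).
$$
Then $p=f_1+g_1^2h$, where $h$ has at least a double zero at the origin. By choosing first $H_1$ and then $n$ large we make $h$ and $h'$ as small as we like on $\overline\D_{R_1}$. For $0\leq s\leq1$ put
$$
p_{[s]}=f_1+sg_1^2h,\qquad X_s=-\frac{g_1h}{1+s(2g_1'h+g_1h')}.
$$
Then $\partial_sp_{[s]}+X_sp_{[s]}'=0$. The vector field $X_s$ is analytic, small, and $O(z^2)$ at the origin. Its flow from $s=0$ to $s=1$ is therefore a map $\sigma$, univalent near $\overline\D$, which satisfies (\ref{factor}).

The derivative of $\Pi^2(z/R_2)^n$ is $z^{-1}\Pi^2(z/R_2)^n(n+2z\Pi'/\Pi)$. Hence $\inf_{|z|\geq R_3}|p'|\to\infty$ as $n\to\infty$. For $t\leq T$ we have
$$
\int_D|p'|^2dm\leq\int_B|g_1|^2dm+2\pi T,
$$
a bound independent of $n$. So for large $n$ the area of $D$ is at most $\pi(1+\eta)^2$, and then $\tilde f'(0)\leq1+\eta$. We fix such an $n$.

One of the two conditions in (\ref{claim}) now holds for every $t\geq t_1$. Consequently, whenever $D$ is as in Lemma~\ref{boundary}, we have $D=D(t)$, and $|g|^2=\partial_r^2U>0$ on $\partial\D$. It remains to show that every $D(t)$ is simply connected.

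\emph{Step 4: descent in time.} Let $t_*$ be the infimum of those $s\geq t_1$ for which $D(t)$ is simply connected for all $t>s$. It is finite by Theorem~\ref{expansion}. Suppose that $t_*>t_1$.

Let $D$ be the component containing the origin of the interior of $\bigcap_{t>t_*}D(t)$. A Jordan curve in $D$ has its inside in each of these $D(t)$, so $D$ is simply connected. It contains $D(t_*)$, and $m(D\setminus D(t_*))=0$ because $M_0(t)$ is continuous. By Step~3, $D=D(t_*)$ and $g\neq0$ on $\partial\D$.

Choose $c$ such that $(r\partial_r+2+c)|g|^2\geq0$ near $\partial\D$. As $r\to1$,
$$
r\partial_rU_{t_*}+cU_{t_*}=-|g|^2(1-r)+O((1-r)^2).
$$
So this expression is negative on $\partial\D_{r_3}$ if $r_3\in(r_0,1)$ is close enough to $1$. For $s<t_*$ close to $t_*$, continuity shows that $U_s=u_s\circ\tilde f$ is positive on $\overline\D_{r_3}$ and satisfies the same inequality on $\partial\D_{r_3}$. By (\ref{transplant}), $\Delta U_s=|g|^2$ in $\{U_s>0\}\setminus\overline\D_{r_3}$. Lemma~\ref{star} shows that $\{U_s>0\}$ is star-shaped. Its image $D(s)$ under $\tilde f$ is then simply connected. This contradicts the definition of $t_*$, so $t_*=t_1$.
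\end{proof}

\begin{remark}
Theorem~\ref{global} allows $f_0'$ to vanish on $\partial\D$, so it continues a solution past the formation of cusps. The continuation depends on the choice of $p$, and our choice places branch points ahead of the fluid. In \cite{GL14} a branch point is added only when a root reaches the unit circle. We have not decided whether that procedure always stops after finitely many steps. When it does, and ends in a global classical solution, Theorems~\ref{valence} and \ref{expansion} apply to it, and so does Theorem~\ref{roots} in the rational case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Friedman} A.~Friedman, \emph{Variational Principles and Free-Boundary Problems}, Wiley, New York, 1982.

\bibitem{GL13} B.~Gustafsson and Y.-L.~Lin, On the dynamics of roots and poles for solutions of the Polubarinova-Galin equation, \emph{Ann. Acad. Sci. Fenn. Math.} 38 (2013), 259--286; arXiv:1112.0133.

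\bibitem{GL14} B.~Gustafsson and Y.-L.~Lin, Non-univalent solutions of the Polubarinova-Galin equation, arXiv:1411.1909.

\bibitem{GL21} B.~Gustafsson and Y.-L.~Lin, \emph{Laplacian Growth on Branched Riemann Surfaces}, Lecture Notes in Math. 2287, Springer, 2021.

\bibitem{GS94} B.~Gustafsson and M.~Sakai, Properties of some balayage operators, with applications to quadrature domains and moving boundary problems, \emph{Nonlinear Anal.} 22 (1994), 1221--1245.

\bibitem{GS04} B.~Gustafsson and M.~Sakai, On the curvature of the free boundary for the obstacle problem in two dimensions, \emph{Monatsh. Math.} 142 (2004), 1--5.

\bibitem{HO} H.~Hedenmalm and A.~Olofsson, Hele-Shaw flow on weakly hyperbolic surfaces, \emph{Indiana Univ. Math. J.} 54 (2005), 1161--1180.

\bibitem{HS} H.~Hedenmalm and S.~Shimorin, Hele-Shaw flow on hyperbolic surfaces, \emph{J. Math. Pures Appl.} 81 (2002), 187--222.

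\bibitem{Lin09} Y.-L.~Lin, Large-time rescaling behaviors of Stokes and Hele-Shaw flows driven by injection, arXiv:0906.0916.

\bibitem{Lin10} Y.-L.~Lin, Perturbation theorems for Hele-Shaw flows and their applications, arXiv:1005.3892.

\bibitem{Pommerenke} Ch.~Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem{Richards} T.~Richards, Conformal equivalence of analytic functions on compact sets, \emph{Comput. Methods Funct. Theory} 16 (2016), 585--608.

\bibitem{Richardson} S.~Richardson, Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel, \emph{J. Fluid Mech.} 56 (1972), 609--618.

\bibitem{Sakai91} M.~Sakai, Regularity of a boundary having a Schwarz function, \emph{Acta Math.} 166 (1991), 263--297.

\bibitem{Sakai98} M.~Sakai, Sharp estimates of the distance from a fixed point to the frontier of a Hele-Shaw flow, \emph{Potential Anal.} 8 (1998), 277--302.

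\bibitem{VE} A.~N.~Varchenko and P.~I.~Etingof, \emph{Why the Boundary of a Round Drop Becomes a Curve of Order Four}, Amer. Math. Soc., Providence, 1992.

\bibitem{Vondenhoff} E.~Vondenhoff, Long-time asymptotics of Hele-Shaw flow for perturbed balls with injection and suction, \emph{Interfaces Free Bound.} 10 (2008), 483--502.

\end{thebibliography}

\end{document}
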